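\documentclass[letterpaper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\dP}{d_{\mathrm P}}
\newcommand{\dF}{d_{\mathrm F}}

\title{Species tree estimation under gene duplication and loss: consistency of internode distance methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Methods such as NJst, USTAR and ASTRID estimate a species tree from average topological distances in gene trees. They are also applied to multi-copy gene families, where their statistical consistency has been an open problem. We prove that both published rules for averaging over gene copies are consistent under the standard birth--death model of gene duplication and loss, for all rates and all ultrametric species trees. The limiting distances fit the species tree exactly, with internal edge weights that do not vanish on short branches. We also derive a sample complexity bound and show how each rule can fail when rates vary across the tree.
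\end{abstract}

\section{Introduction}

The history of a gene often differs from the history of the species that carry it~\cite{Mad97}. Two major causes are incomplete lineage sorting (ILS) and gene duplication and loss (GDL). Summary methods address this discordance by combining many \emph{gene trees} into one estimate of the \emph{species tree}. A basic requirement for such a method is statistical consistency: given enough correct gene trees, it should return the correct species tree.

Two kinds of summary method are in wide use. Quartet methods, such as ASTRAL, count the topologies induced on sets of four species. Internode distance methods, such as NJst~\cite{LY11} and ASTRID~\cite{VW15}, count the gene tree vertices that separate two species, average these counts, and build a tree from the resulting matrix. The second kind is particularly simple and fast.

Under ILS alone, internode distances are well understood. Allman, Degnan and Rhodes~\cite{ADR18}, who call these methods USTAR, proved consistency for any number of species. The guarantee is fragile, however. They also showed that the rule of~\cite{LY11} for averaging over several samples per species can be inconsistent when sample sizes vary among genes, and they proposed a second rule. Rhodes, Nute and Warnow~\cite{RNW20} then showed that deleting species independently at random is enough to destroy consistency.

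Under GDL, the main guarantees concern quartets. Legried, Molloy, Warnow and Roch~\cite{LMWR21} proved that ASTRAL-one and ASTRAL-multi are consistent under the birth--death model of~\cite{ALS09}. Markin and Eulenstein~\cite{ME21} and Hill, Legried and Roch~\cite{HLR22} analyzed quartet methods in a model that also includes coalescence. Other results need extra assumptions, such as correctly rooted and tagged gene trees~\cite{ZSMM20} or the absence of misleading duplication--loss patterns~\cite{MW20}. Internode distance methods perform well in simulations with paralogs~\cite{LMWR21,Yan22}, but to our knowledge their consistency under GDL has been neither proved nor disproved. There is reason for doubt, since GDL produces both variable sample sizes and missing species, and both are correlated with the gene tree.

Here we prove that both averaging rules are consistent under GDL. We start from an idea that originates in~\cite[Lemma~1]{LMWR21} and is used quantitatively in~\cite{HLR22}. Given $I$ copies at an ancestral point, genes sampled from two species that separate later descend from the same copy with probability at least $1/I$, the value for independent choices. We call a statement of this kind a \emph{collision inequality}. For distances, a stronger version is needed. Each pair of species is averaged over its own collection of gene families, so the law of $I$ changes with the pair. Moreover, an ancestral vertex is counted only if its side branch survives. Our collision inequality (Proposition~\ref{prop:collision}) accounts for both effects.

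Section~\ref{sec:background} defines the model and states the results. Sections~\ref{sec:pooled} and~\ref{sec:family} treat the two averaging rules in turn, and Section~\ref{sec:counter} gives the counterexamples.

\section{Background and main results}
\label{sec:background}

\subsection{Problem and model}

We observe $k$ independent unrooted gene tree topologies, without error. Leaves are labeled by species, and a species may occur any number of times, including zero. The aim is to recover the unrooted topology of the species tree.

\paragraph{Model} The species tree $T$ is rooted and binary, with $n\ge4$ leaves and positive edge lengths. A stem, possibly of length zero, joins an origin $o$ to the root. The \emph{time} $t(z)$ of a point $z$ of $T$ is its distance from $o$, and $\Delta$ is the largest time of a leaf. The tree is \emph{ultrametric} if all leaves have time $\Delta$. An edge is \emph{internal} if it joins two speciation vertices. We write $A\wedge B$ for the most recent common ancestor of species $A$ and $B$.

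A gene family starts from one copy at $o$. On an edge $e$, each copy independently duplicates at rate $\lambda_e\ge0$ and is lost at rate $\mu_e\ge0$. At a speciation vertex, each copy passes one descendant to each child edge. Removing extinct lineages and suppressing vertices with one child gives the rooted gene tree. Suppressing its root gives the unrooted gene tree. The standard model~\cite{ALS09,LMWR21} has \emph{constant rates}, $\lambda_e=\lambda$ and $\mu_e=\mu$.

\paragraph{Species tree estimation methods} For leaves $a,b$ of an unrooted gene tree, let $\rho(a,b)$ be the number of internal vertices on the path between them. Let $N_A$ be the number of leaves from species $A$, and let $S_{AB}$ be the sum of $\rho(a,b)$ over all leaves $a$ from $A$ and $b$ from $B$. With superscripts indexing gene families, the \emph{pooled} and \emph{family-wise} averages are
\[
\hat d_{\mathrm P}(A,B)=\frac{\sum_{i}S^i_{AB}}{\sum_{i}N^i_AN^i_B},
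\qquad
\hat d_{\mathrm F}(A,B)=\frac1{|\mathcal K_{AB}|}\sum_{i\in\mathcal K_{AB}}\frac{S^i_{AB}}{N^i_AN^i_B},
\]
where $\mathcal K_{AB}$ is the set of families containing both species. The first is the NJst rule of~\cite{LY11}. The second is the USTAR rule of~\cite{ADR18}, with missing species handled as in~\cite{VW15}. By the law of large numbers, they converge almost surely to
\[
\dP(A,B)=\frac{\E[S_{AB}]}{\E[N_AN_B]},
\qquad
\dF(A,B)=\E\left[\frac{S_{AB}}{N_AN_B}\,\middle|\,N_AN_B>0\right].
\]

A tree is then computed from the matrix by neighbor joining, by balanced minimum evolution, or by subtree-prune-and-regraft local search for the latter criterion. We use the following published fact. If the input differs entrywise from the path metric of a binary tree by less than one third of its smallest edge weight, then each of these procedures returns that tree~\cite{Att99,PGG10,BGHM09}. Their output does not change when a constant is added to all off-diagonal entries. Hence only internal edge weights matter, and pendant weights may have either sign. A method is \emph{consistent} if, almost surely, it returns the unrooted topology of $T$ for all large $k$.

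\subsection{Statement of main results}

\begin{theorem}[Main result: Consistency of internode distance methods]
\label{thm:main}
Assume constant rates $\lambda,\mu\ge0$. The pooled method is consistent on every species tree. The family-wise method is consistent on every ultrametric species tree.
\end{theorem}

This follows from an exact description of the limiting distances. Set
\[
K_\Delta=\lambda\int_0^\Delta e^{(\lambda-\mu)l}\,dl,\qquad
x_0=\frac{e^{(\lambda-\mu)\Delta}}{1+K_\Delta},\qquad
\gamma=\frac{x_0^2}{1+2K_\Delta}.
\]
Here $x_0$ is the probability that the birth--death process survives for time $\Delta$.

\begin{theorem}[Additivity of the limiting distances]
\label{thm:additive}
Under the respective assumptions of Theorem~\ref{thm:main}, each of $\dP$ and $\dF$ is given by the path sums of an edge weighting of the unrooted species tree in which every internal edge has weight at least $\gamma/2$.
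\end{theorem}

The constant $\gamma$ does not involve the shortest branch length, and neither does the resulting data requirement. Let $M$ be the largest number of speciation vertices on a path from $o$ to a leaf.

\begin{theorem}[Sample complexity]
\label{thm:sample}
There is a universal constant $C$ such that, for constant rates, an ultrametric species tree and $\epsilon\in(0,1)$, the family-wise method is correct with probability at least $1-\epsilon$ whenever
\[
k\ge C\,\frac{(M+\lambda\Delta)^2}{x_0^2\gamma^2}\,\log\frac n\epsilon .
\]
\end{theorem}

For $\lambda=\mu$, we have $x_0=1/(1+\lambda\Delta)$ and the bound is polynomial in $\lambda\Delta$. The next result shows that neither assumption in Theorem~\ref{thm:main} can be dropped.

\begin{theorem}[Inconsistency outside the standard model]
\label{thm:counter}
(a) The family-wise method is inconsistent on some non-ultrametric four-species tree with constant rates. (b) The pooled method is inconsistent on some ultrametric four-species tree with edge-dependent rates.
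\end{theorem}

Rescaling time on each edge turns (a) into an ultrametric example with edge-dependent rates. The failure in (b) disappears if gene tree roots are known. Define the \emph{rooted pooled method} by counting vertices in the rooted gene tree, so that the root is counted when it lies on the path.

\begin{theorem}[Consistency with edge-dependent rates]
\label{thm:rates}
The pooled method is consistent whenever $\lambda_e\le\mu_e$ on all internal edges. The rooted pooled method is consistent for all edge lengths and all edge-dependent rates.
\end{theorem}

\section{First step: the pooled average}
\label{sec:pooled}

Rates may depend on the edge in this section. For leaves $a,b$ of the rooted gene tree, let $\dep(a)$ be the number of vertices strictly above $a$, and let $J$ be the number of vertices strictly above the most recent common ancestor of $a$ and $b$. That ancestor remains after unrooting exactly when $J>0$, so
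\begin{equation}
\label{eq:rho}
\rho(a,b)=\dep(a)+\dep(b)-2-\psi(J),\qquad \psi(j)=2j-\one\{j>0\}.
\end{equation}
As in~\cite{ADR18}, terms that depend on one species at a time affect only pendant edges. We will show that the remaining terms depend only on $A\wedge B$ and are strictly monotone along $T$.

\subsection{Branching process quantities}

For a point $z$ above a point $z'$, define
\[
m(z,z')=\exp\int_z^{z'}(\lambda-\mu),\qquad K(z,z')=\int_z^{z'}\lambda(u)\,m(u,z')\,du .
\]
As $z'$ moves forward in time, $m'=(\lambda-\mu)m$ and $K'=\lambda+(\lambda-\mu)K$. For constant rates and elapsed time $l$ we write $m_l$ and $K_l$; then $K_l'=\lambda m_l$. The number $N$ of descendants of one copy after time $l$ satisfies~\cite{Ken48}
\begin{equation}
\label{eq:Phi}
\Phi_l(r):=1-\E[(1-r)^N]=\frac{m_lr}{1+K_lr},
\qquad
\int_0^l2\lambda\Phi_u(r)\,du=2\log(1+K_lr).
\end{equation}

Let $s(z)$ be the probability that a copy at $z$ has a descendant at some leaf, and let $s_e$ be its value for a copy entering the edge $e$. Along an edge, the backward equation gives
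\begin{equation}
\label{eq:s}
s'=s\,(\lambda s-\lambda+\mu).
\end{equation}
Just above a vertex with child edges $e_1,e_2$, we have $s=s_{e_1}+s_{e_2}-s_{e_1}s_{e_2}$. For constant rates,
\begin{equation}
\label{eq:cond}
\lambda s\ge\lambda-\mu,
\end{equation}
because, when $\lambda>\mu$, the process survives forever with probability $1-\mu/\lambda$. Finally, for a species $A$, put
\[
H(A)=\int_o^A2\lambda s+\sum_u s_{\bar e(u)},
\]
where $u$ ranges over the speciation vertices on the path from $o$ to $A$ and $\bar e(u)$ is the child edge of $u$ off that path.

\begin{prop}[Edge weights: Pooled case]
\label{prop:pooled}
There is a function $\varphi$ on the speciation vertices such that
\begin{equation}
\label{eq:form}
\dP(A,B)=H(A)+H(B)-\varphi(A\wedge B).
\end{equation}
If \eqref{eq:cond} holds along the internal edge $e=(v,w)$, and $e_1,e_2$ are the child edges of $w$, then
\begin{equation}
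\label{eq:gap}
\varphi(w)-\varphi(v)\ge\frac{s_{e_1}s_{e_2}}{1+2K(o,w)}.
\end{equation}
For the rooted pooled distance, the same conclusions hold without \eqref{eq:cond}.
\end{prop}

\subsection{The ancestry of a pair}

Fix $A,B$ and let $v=A\wedge B$ and $t=t(v)$. We identify points above $v$ with their times. The \emph{skeleton} of leaves $a$ from $A$ and $b$ from $B$ is the union of their lines of descent from $o$, before pruning. The lines separate at a time $\sigma\le t$, by duplication if $\sigma<t$ and by speciation if $\sigma=t$. Every other duplication or speciation on the skeleton starts a \emph{side family}. Call a side family \emph{visible} if it contains a leaf. The internal vertices of the rooted gene tree on the skeleton are the fork at time $\sigma$ and the starting points of the visible side families.

The next lemma is an instance of the many-to-few formula for branching processes (see~\cite{HR17}).

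\begin{lemma}
\label{lem:spine}
For a nonnegative function $G$ of a gene family and two of its leaves,
\[
\E\sum_{a,b}G=m(o,v)m(v,A)m(v,B)\left(\E^{t}[G]+\int_0^t2\lambda(\sigma)m(\sigma,v)\,\E^\sigma[G]\,d\sigma\right).
\]
Under $\E^\sigma$ the skeleton forks at $\sigma$, its other duplications form a Poisson process of intensity $2\lambda$, and the side families are independent copies of the GDL process. The same description holds for a sum over single leaves from $A$, with total weight $m(o,A)$.
\end{lemma}

\begin{proof}
Consider a stretch of the skeleton. The density for duplications at $z_1,\dots,z_j$ and no other event, summed over the $2^j$ choices of the continuing copy, is
\[
e^{-\int(\lambda+\mu)}\prod_i2\lambda(z_i)=e^{\int(\lambda-\mu)}\cdot e^{-\int2\lambda}\prod_i2\lambda(z_i).
\]
This is the factor $m$ of the stretch times a Poisson density. A fork at $\sigma<t$ contributes $2\lambda(\sigma)\,d\sigma$ and a second stretch from $\sigma$ to $v$. The side families are independent by the branching property.
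\end{proof}

Thus $\dP(A,B)$ is the mean of $\rho(a,b)$ under the normalized measure of Lemma~\ref{lem:spine}. Under that measure the law of $(\sigma,J)$ depends only on $v$, and we denote it by $\P_v$. With $\Gamma(z)=1/(1+2K(o,z))$, we have $\P_v[\sigma=t]=\Gamma(v)$.

\begin{lemma}
\label{lem:collision}
If $v$ is at or below $z$ and $w$ is below $v$, then
\[
\P_w[\sigma\ge z]\ge\P_v[\sigma\ge z]\ge\Gamma(z).
\]
\end{lemma}

\begin{proof}
Since $K(o,v)=K(z,v)+K(o,z)m(z,v)$,
\[
\P_v[\sigma\ge z]=\frac{1+2K(z,v)}{1+2K(o,v)}=\frac{\chi}{\chi+2K(o,z)},
\qquad \chi=\frac{1+2K(z,v)}{m(z,v)} .
\]
As a function of the point $v$, the quantity $\chi$ equals $1$ at $z$ and has derivative $(\lambda+\mu)/m(z,v)\ge0$.
\end{proof}

Here $\chi=\E[N^2]/\E[N]^2$, where $N$ counts the descendants at $v$ of a copy at $z$. So the bound $\chi\ge1$ is the counterpart of the Cauchy--Schwarz step in~\cite{LMWR21,HLR22}.

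\subsection{Proofs of Proposition~\ref{prop:pooled} and Theorem~\ref{thm:rates}}

\begin{proof}[Proof of Proposition~\ref{prop:pooled}]
Let $e_A,e_B$ be the child edges of $v=A\wedge B$ leading to $A,B$. The line of $a$ carries the fork and all the side families counted by $H(A)$, except that it has none at $v$ when $\sigma=t$. Hence the mean of $\dep(a)$ is $H(A)+1-s_{e_B}\Gamma(v)$. By \eqref{eq:rho}, equation \eqref{eq:form} holds with
\[
\varphi(v)=\E_v[\psi(J)]+(s_{e_A}+s_{e_B})\Gamma(v).
\]

Now let $e=(v,w)$ be internal and let $e'$ be the other child edge of $v$. Under $\P_w$, write $J=J^-+J^+$, where $J^-$ counts the vertices at times strictly before $t(v)$. Then
\begin{equation}
\label{eq:split}
\psi(J)\ge\psi(J^-)+J^+ .
\end{equation}
The conditional law of $J^-$ is stochastically increasing in $\min\{\sigma,t(v)\}$, so Lemma~\ref{lem:collision} gives $\E_w[\psi(J^-)]\ge\E_v[\psi(J)]$. The same lemma gives
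\[
\E_w[J^+]=s_{e'}\P_w[\sigma\ge t(v)]+\int_e2\lambda s(z)\,\P_w[\sigma\ge z]\,dz
\ge s_{e'}\Gamma(v)+\int_e2\lambda s\Gamma .
\]
Consequently,
\begin{align*}
\varphi(w)-\varphi(v)
&\ge(s_{e_1}+s_{e_2})\Gamma(w)-s_e\Gamma(v)+\int_e2\lambda s\Gamma\\
&=s_{e_1}s_{e_2}\Gamma(w)+\int_e\big[(s\Gamma)'+2\lambda s\Gamma\big].
\end{align*}
From $K'\le\lambda(1+K)$ we get $\Gamma'\ge-2\lambda\Gamma$, and \eqref{eq:cond} gives $s'\ge0$. The integrand is therefore nonnegative, which proves \eqref{eq:gap}.

In the rooted case, $\psi(j)$ is replaced by $2j-1$. Then \eqref{eq:split} holds with $2J^+$ in place of $J^+$, and the last display holds with integrand $(s\Gamma)'+4\lambda s\Gamma$. This is always nonnegative, since $s'\ge-\lambda s$ by \eqref{eq:s}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rates}]
Give an internal edge $(v,w)$ and a pendant edge $(v,A)$ the respective weights
\begin{equation}
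\label{eq:weights}
\tfrac12\big(\varphi(w)-\varphi(v)\big)\qquad\text{and}\qquad H(A)-\tfrac12\varphi(v).
\end{equation}
The path sums are then \eqref{eq:form}. Each internal edge of the unrooted species tree consists of one or two internal edges of $T$. Since $\lambda_e\le\mu_e$ implies \eqref{eq:cond}, these weights are positive in both cases of the theorem. Consistency follows from the almost sure convergence of the averages.
\end{proof}

\section{Proof of the main result: the family-wise average}
\label{sec:family}

The distance $\dF(A,B)$ is the mean of $\rho(a,b)$ for a uniformly chosen pair, given that both species are present. The goal of this section is the following.

\begin{prop}[Edge weights: Family-wise case]
\label{prop:family}
Assume constant rates $\lambda,\mu>0$ and an ultrametric species tree. Then $\dF$ has the form \eqref{eq:form}, for a function $\varphi$ that satisfies \eqref{eq:gap} on every internal edge.
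\end{prop}

\subsection{Sampling through labels}
\label{sec:labels}

This subsection assumes constant rates but allows any edge lengths. Give the leaves independent uniform labels in $[0,1]$. Let $a$ and $b$ be the leaves from $A$ and $B$ with the smallest labels, and call these labels $y$ and $y'$. This represents uniform sampling as a mixture of Bernoulli samplings, a device used for a single population by Lambert~\cite{Lam18}; see also~\cite{Leg23} for related integral formulas under GDL.

A \emph{rival} is a leaf from $A$ with label below $y$, or a leaf from $B$ with label below $y'$. For given $y,y'$, let $R(z)$ be the probability that an unconditioned copy at $z$ has a rival among its descendants. A pair is the chosen one exactly when none of its side families contains a rival. By Lemma~\ref{lem:spine} and Poisson thinning, the following hold given $(\sigma,y,y')$:
\begin{itemize}
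\item[(i)] Visible side families started by duplications form a Poisson process of intensity $2\lambda(s-R)$ on the skeleton.
\item[(ii)] Independently, each side family started at a speciation vertex $u\ne A\wedge B$ is visible with probability $s_{\bar e(u)}$, since it cannot contain a rival.
\end{itemize}
In particular,
\begin{equation}
\label{eq:dom}
\rho(a,b)\ \text{ is stochastically dominated by }\ 2M+1+\mathrm{Poisson}(4\lambda\Delta).
\end{equation}
Each gene tree topology has a probability that is continuous in the rates and edge lengths, so the law of the topology is continuous in total variation. Together with \eqref{eq:dom}, this shows that $\dF$ is continuous in these parameters, including where some of them vanish.

\subsection{A collision inequality}

Until the end of the proof of Proposition~\ref{prop:family}, we work under its assumptions. Let $t=t(A\wedge B)$. The joint law of $\sigma$ and $(R(z))_{z\le t}$ involves only the two species, so it depends only on $t$. We denote it by $\P_t$. It is defined for every $t\in[0,\Delta)$, whether or not $T$ has a vertex at that time. Note that
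\begin{equation}
\label{eq:flow}
R(z')=\Phi_{z-z'}(R(z))\qquad\text{for }z'\le z\le t.
\end{equation}
Let $x(t)=\Phi_{\Delta-t}(1)\in(0,1)$ be the probability that a copy at time $t$ has a descendant in a given species below it. This function is nondecreasing and solves \eqref{eq:s}, and $x\le s$.

\begin{prop}[Collision inequality]
\label{prop:collision}
Fix $z\in[0,\Delta)$ and a nonincreasing function $h:[0,1]\to[0,\infty)$. Then
\[
\E_t\big[\one\{\sigma\ge z\}\,h(R(z))\big]
\]
is nondecreasing in $t\in[z,\Delta)$.
\end{prop}

The proof conditions on the number of copies at time $z$. This reduces the claim to a statement about the descendants of one copy, which we prove first. For $K\ge0$ and $x\in(0,1)$, write
\begin{equation}
\label{eq:notation}
q=1-x,\qquad x_2=1-q^2,\qquad g(r)=\frac r{1+Kr},\qquad \zeta=\frac q{1+Kx_2}.
\end{equation}
Then $g(x_2)=(1+\zeta)g(x)$, and $\zeta$ is nonincreasing in both $K$ and $x$. Let $\nu$ be the measure on $[0,x]^2$ with distribution function
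\[
g(p)+g(p')-g(r),\qquad r=p+p'-pp' .
\]
Its density is $-\frac{d}{dr}[(1-r)g'(r)]$ and its total mass is $(1-\zeta)g(x)$.

\begin{lemma}
\label{lem:risk}
If $(p,p')$ has the normalized law $\nu$, then $U=g(r)/g(x)$ is stochastically nonincreasing in $K$ and in $x$.
\end{lemma}

\begin{proof}
For $r<1$, define
\[
\beta(r)=\int_0^1\frac{1-l}{1-rl}\,dl=\frac{r+(1-r)\log(1-r)}{r^2}.
\]
This function is increasing and convex, with $\beta(0)=1/2$. For $r=x$ the integrand is concave in $l$, so Jensen's inequality gives $\beta(x)\le\bar\beta:=1/(2-x)$. For $\omega\ge0$, we have $\beta(-\omega)\ge1/(2+2\omega)$.

The total mass of $\nu$ equals $g(x)^2/Y$, where
\[
Y=\frac{1+Kx_2}{(1+Kx)(1+K(2-x))}=\frac{1+Kx_2}{1+2K+K^2x_2}.
\]
Since $1-r=(1-p)(1-p')$, the image of Lebesgue measure on $[0,x]^2$ under $(p,p')\mapsto r$ has density $-\log(1-r)$ on $[0,x]$ and $\log((1-r)/q^2)$ on $[x,x_2]$. We fix a threshold $u>0$ and treat the two ranges separately. From now on, $r$ denotes the solution of $g(r)=ug(x)$.

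\medskip\noindent\emph{Case $u\le1$.} Integration by parts gives
\[
\nu(U\le u)=g(r)+(1-r)\log(1-r)\,g'(r)=g(r)^2(K+\beta(r)),
\]
and therefore
\begin{equation}
\label{eq:lower}
\P[U\le u]=u^2(K+\beta(r))\,Y=u^2\bar\beta\cdot\frac{K+\beta(r)}{K+\bar\beta}\cdot\frac{1+Kx_2}{1+Kx}.
\end{equation}
Both $r$ and $Y$ are nondecreasing in $x$, hence so is \eqref{eq:lower}.

Now vary $K$. The last fraction in \eqref{eq:lower} is nondecreasing because $x_2\ge x$. From $1/r+K=(1/x+K)/u$ we get $\partial_Kr=-r(x-r)/(1+Kx)$. So the derivative of the other fraction has the sign of
\[
\bar\beta-\beta(r)-\beta'(r)(x-r)\,\frac{r(K+\bar\beta)}{1+Kx}.
\]
Since $r\le x$ and $x\bar\beta\le1$, we have $r(K+\bar\beta)\le1+Kx$. By convexity, the expression is at least $\bar\beta-\beta(x)\ge0$.

\medskip\noindent\emph{Case $u>1$.} Put $V=1-(u-1)/\zeta$, which is nonincreasing in $K$ and $x$. As a function of $(V,K,x)$, the probability $\P[U>u]$ is nondecreasing in $V$ and vanishes for $V\le0$. It suffices to show that it is nonincreasing in $K$ and $x$ for fixed $V\in(0,1)$.

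Let $\delta=x_2-r$, $\omega=\delta/q^2$ and $\beta_*=\beta(-\omega)$. Integration by parts gives
\begin{align*}
\nu(U>u)&=(1-r)\log\Big(\frac{1-r}{q^2}\Big)g'(r)-\big(g(x_2)-g(r)\big)\\
&=\frac{\delta^2}{(1+Kr)^2}\left(\frac{\beta_*}{q^2}+\frac K{1+Kx_2}\right).
\end{align*}
The identity $g(x_2)-g(r)=V\zeta g(x)$ reads $\delta/(1+Kr)=Vq\,g(x)$. It follows that
\begin{equation}
\label{eq:upper}
\P[U>u]=V^2\,\frac{\beta_*+K(x_2\beta_*+1-x_2)}{1+2K+K^2x_2},
\end{equation}
and, solving for $\delta$, that
\[
\frac1\omega=\frac qx+\Big(\frac1V-1\Big)\frac{q\,(1/x+K)}{1+Kx_2}.
\]
The right-hand side is nonincreasing in $K$ and $x$, hence so is $\beta_*$. Also $0\le\omega\le x/q$, so $q/2\le\beta_*\le1/2$.

The fraction in \eqref{eq:upper} increases with $\beta_*$, so it remains to examine it with $\beta_*$ held fixed. It is nonincreasing in $x_2$ because $\beta_*<1$. With $c=x_2\beta_*+q^2$, its derivative in $K$ has the sign of
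\[
c-2\beta_*-2\beta_*Kx_2-cK^2x_2 .
\]
This is at most $c-2\beta_*=q^2-(1+q^2)\beta_*\le-q(1-q)^2/2\le0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:collision}]
Consider one unconditioned copy at time $z$. Let $\mathcal B$ be the event that it has descendants in both $A$ and $B$, and let $\alpha=\P[\mathcal B]$. On $\mathcal B$, let $\xi,\xi'$ be the smallest labels of these descendants in the two species, and let $R_*$ be the value of $R(z)$ at $(y,y')=(\xi,\xi')$.

Use \eqref{eq:notation} with $K=K_{t-z}$ and $x=x(t)$. For fixed $y,y'$, a copy at time $t$ has rivals in $A$ and in $B$ independently, with probabilities $p=\Phi_{\Delta-t}(y)$ and $p'=\Phi_{\Delta-t}(y')$. By inclusion--exclusion, the law of $(\Phi_{\Delta-t}(\xi),\Phi_{\Delta-t}(\xi'))$ restricted to $\mathcal B$ is therefore $m_{t-z}\,\nu$. Since $m_{t-z}\,g(x)=x(z)$, we obtain
\[
\alpha=x(z)(1-\zeta),\qquad R_*=x(z)\,U .
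\]
Both $K$ and $x$ are nondecreasing in $t$. So $\alpha$ is nondecreasing in $t$ and, by Lemma~\ref{lem:risk}, the law of $R_*$ given $\mathcal B$ is stochastically nonincreasing in $t$.

Now let $I$ be the number of copies at time $z$ in the whole family. A given one of them is the ancestor of both chosen leaves exactly when it satisfies $\mathcal B$ and the other $I-1$ copies produce no rival. Since $\E[I(1-r)^{I-1}]=\Phi_z'(r)$,
\begin{equation}
\label{eq:onecopy}
\E_t\big[\one\{\sigma\ge z\}h(R(z))\big]=\frac{\alpha}{Z(\alpha)}\;\E\big[h(R_*)\,\Phi_z'(R_*)\,\big|\,\mathcal B\big],
\end{equation}
where $Z(\alpha)=2\Phi_z(x(z))-\Phi_z(2x(z)-\alpha)$ is the probability that both species are present.

The function $\Phi_z$ is increasing and concave on $[0,\infty)$. Hence $h\Phi_z'$ is nonincreasing, and the second factor in \eqref{eq:onecopy} is nondecreasing in $t$. Also $Z$ is convex, so $Z(\alpha)-\alpha Z'(\alpha)$ is nonincreasing in $\alpha$. At $\alpha=x(z)$ it equals $\Phi_z(x(z))-x(z)\Phi_z'(x(z))\ge0$. Thus $\alpha/Z(\alpha)$ is nondecreasing on $(0,x(z)]$, which completes the proof.
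\end{proof}

In the rest of this section we redefine
\[
\Gamma(t)=\frac1{1+K_t\,(2-x(t))}.
\]

\begin{lemma}
\label{lem:local}
For $z\le t$ and any number $s\ge x(z)$,
\[
\P_t[\sigma\ge z]\ge\Gamma(z),\qquad
\E_t\big[\one\{\sigma\ge z\}(s-R(z))^+\big]\ge(s-x(z))\,\Gamma(z).
\]
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:collision}, we may assume $t=z$. Use \eqref{eq:notation} with $K=K_z$ and $x=x(z)$. Then \eqref{eq:onecopy} becomes
\[
\E_z\big[\one\{\sigma\ge z\}h(R(z))\big]=\frac{\Gamma(z)(1+Kx)(1+Kx_2)}{x^2}\iint_{[0,x]^2}h(r)g'(r)\,dp\,dp',
\]
with $r=p+p'-pp'$. The first claim follows from
\[
\int_0^xg'(r)\,dp=\frac{x}{(1+Kp')(1+K(x+qp'))}\ge\frac x{(1+Kx)(1+Kx_2)}.
\]
For the second, $(s-r)^+$ and $g'(r)$ are both nonincreasing in $r$, so they are nonnegatively correlated under the uniform law on $[0,x]^2$. Under that law, $r$ has mean $x-x^2/4\le x$.
\end{proof}

\subsection{The depth of a sampled leaf}

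Conditioning on the presence of $B$ changes the mean of $\dep(a)$. We compute this effect exactly and isolate a monotone part.

\begin{lemma}
\label{lem:depth}
There are a constant $c_0$ and a nonincreasing function $F$ on $[0,\Delta)$ such that, for all $A\ne B$ and $t=t(A\wedge B)$,
\begin{multline*}
\E[\dep(a)+\dep(b)\mid N_AN_B>0]\\
=H(A)+H(B)+c_0+F(t)-\big(s_{e_A}+s_{e_B}-x(t)\big)\Gamma(t).
\end{multline*}
\end{lemma}

\begin{proof}
Use \eqref{eq:notation} with $K=K_t$ and $x=x(t)$, and put
\[
\tau=\Delta-t,\qquad\theta=Kx,\qquad W=x+\theta(1+q)=\frac x\Gamma,\qquad f(\kappa)=\frac{\log(1+\kappa)}\kappa .
\]
Direct integration shows that, if $y\in[0,1]$ has density proportional to $(1+\kappa y)^{-2}$, then $\E\log(1+\kappa y)=1-f(\kappa)$.

\medskip\noindent\emph{Step 1: The formula.} Apply the argument of Section~\ref{sec:labels} to the line of $a$ alone. First condition only on $N_A>0$, so that the rivals are the leaves from $A$ with label below $y$. By \eqref{eq:Phi}, the integral of $2\lambda R$ along the line is $2\log(1+K_\Delta y)$. Thus $y$ has density proportional to $(1+K_\Delta y)^{-2}$, and the mean depth given $y$ is $H(A)-2\log(1+K_\Delta y)$. Hence
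\[
D_0:=\E[\dep(a)\mid N_A>0]=H(A)-2+2f(K_\Delta).
\]

Next condition also on $N_B=0$, by counting every leaf from $B$ as a rival. The integral of $2\lambda R$ becomes
\begin{equation}
\label{eq:kappa}
2\log(1+K_\tau y)+2\log\big(1+K(x+q\Phi_\tau(y))\big)=2\log\big((1+\theta)(1+\kappa y)\big),
\end{equation}
where $\kappa=K_\tau+Kqm_\tau/(1+\theta)$. The side family at $A\wedge B$ is free of rivals with probability $q$, whatever the value of $y$. Given this, it is visible with probability $(s_{e_B}-x)/q=s_{e_B}-x(1-s_{e_B})/q$. Hence
\begin{align*}
D_1&:=\E[\dep(a)\mid N_A>0,\,N_B=0]\\
&\phantom{:}=H(A)-2+2f(\kappa)-2\log(1+\theta)-\frac{x(1-s_{e_B})}q .
\end{align*}

We have $\P[N_B=0\mid N_A>0]=(g(x_2)-g(x))/g(x)=\zeta$ and $\zeta/(1-\zeta)=q/W$. With $L=\log(1+\theta)-f(\kappa)+f(K_\Delta)$, it follows that
\[
\E[\dep(a)\mid N_AN_B>0]=D_0+\frac qW(D_0-D_1)=D_0+\frac{2qL}W+(1-s_{e_B})\Gamma .
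\]
Adding the same expression for $b$ gives the formula in the lemma, with $c_0=4f(K_\Delta)-4$ and
\[
F=(2-x)\Gamma+\frac{4qL}W=\frac{1-q^2+4qL}{W}.
\]

\medskip\noindent\emph{Step 2: Two bounds on $L$.} Primes now denote derivatives in $t$, so that $\theta'\ge0$ and $x'=-q'\ge0$. From $K_\Delta=K_\tau+Km_\tau$ we get $1+K_\Delta=(1+K_\tau)(1+\theta)$. Together with \eqref{eq:kappa} at $y=1$, this gives
\[
Q:=\log\frac{1+K_\Delta}{1+\kappa}=2\log(1+\theta)-\log\big(1+\theta(1+q)\big).
\]
This quantity is nonnegative, nondecreasing in $\theta$ and nonincreasing in $q$. So $\kappa$ is nonincreasing in $t$. As $f$ is decreasing,
\begin{equation}
\label{eq:Lprime}
L'\le\frac{\theta'}{1+\theta}.
\end{equation}
Moreover, $f(e^l-1)+l/2=(l/2)\coth(l/2)$ is increasing for $l>0$, which gives $f(\kappa)-f(K_\Delta)\le Q/2$. Using $\log(1+l)\ge2l/(2+l)$ for $l\ge0$, we obtain
\begin{equation}
\label{eq:Llower}
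L\ge\frac12\log\big(1+\theta(1+q)\big)\ge\frac{\theta(1+q)}{2(1+\theta)}.
\end{equation}

\medskip\noindent\emph{Step 3: Monotonicity.} Let $P=1-q^2+4qL$, so that $F=P/W$. Then
\[
P'=(2q-4L)x'+4qL',\qquad W'=(1-\theta)x'+(1+q)\theta'.
\]
By \eqref{eq:Lprime},
\[
-W^2F'\ge\theta'\left[(1+q)P-\frac{4qW}{1+\theta}\right]+x'\Big[(1-\theta)P+(4L-2q)W\Big].
\]
By \eqref{eq:Llower}, the first bracket is at least
\[
\frac{(1-q)^3+\theta(1+q)(1-q)^2}{1+\theta}\ge0 .
\]
The second bracket equals $(1-q)^2-\theta(1+q)^2+4L(1+\theta)$. By \eqref{eq:Llower} again, this is at least $(1-q)^2+\theta(1-q^2)\ge0$. Hence $F'\le0$.
\end{proof}

\subsection{Final analysis}

\begin{proof}[Proof of Proposition~\ref{prop:family}]
By (i) and (ii), the law of $J$ depends only on $v=A\wedge B$. Write $\E_v$ for the corresponding expectation, and evaluate $x$, $\Gamma$ and $F$ at a vertex through its time. By \eqref{eq:rho} and Lemma~\ref{lem:depth}, $\dF$ has the form \eqref{eq:form} with
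\[
\varphi(v)=2-c_0-F(v)+\E_v[\psi(J)]+\big(s_{e_A}+s_{e_B}-x(v)\big)\Gamma(v).
\]

Let $e=(v,w)$ be internal, let $e'$ be the other child edge of $v$, and split $J=J^-+J^+$ as in \eqref{eq:split}. For $z\le t(v)$, given $(\sigma,y,y')$ with $\sigma\ge z$, the probability that no visible side family starts before time $z$ is
\[
\eta(z)=\exp\Big(-\int_0^z2\lambda(s-R)^+\Big)\prod_{u:\,t(u)<z}(1-s_{\bar e(u)}).
\]
Here and below, $u$ ranges over the speciation vertices strictly above $v$. By \eqref{eq:flow}, $\eta(z)$ is a nondecreasing function of $R(z)$, and it is the same function under $\E_v$ and $\E_w$. The first vertex counted by $J^-$ contributes $1$ to $\psi(J^-)$, and each later one contributes $2$. So (i) and (ii) give
\begin{align*}
\E_w[\psi(J^-)]={}&\int_0^{t(v)}2\lambda\,\E_w\Big[\one\{\sigma\ge z\}\,(s(z)-R(z))^+\,(2-\eta(z))\Big]dz\\
&+\sum_us_{\bar e(u)}\,\E_w\Big[\one\{\sigma\ge t(u)\}\,\big(2-\eta(t(u))\big)\Big].
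\end{align*}
The same expression with $\E_v$ in place of $\E_w$ equals $\E_v[\psi(J)]$. Proposition~\ref{prop:collision} applies to each expectation, and therefore $\E_w[\psi(J^-)]\ge\E_v[\psi(J)]$.

By (i), (ii) and Lemma~\ref{lem:local},
\[
\E_w[J^+]\ge s_{e'}\Gamma(v)+\int_e2\lambda(s-x)\Gamma .
\]
Since $F(w)\le F(v)$, we conclude as in the pooled case that
\[
\varphi(w)-\varphi(v)\ge s_{e_1}s_{e_2}\Gamma(w)+\int_e\Big[\big((s-x)\Gamma\big)'+2\lambda(s-x)\Gamma\Big].
\]
Both $s$ and $x$ solve \eqref{eq:s}, so $(s-x)'=(s-x)(\lambda(s+x)-\lambda+\mu)\ge0$ by \eqref{eq:cond}. Also
\[
(1/\Gamma)'\le\lambda(1+K_t)(2-x)\le2\lambda/\Gamma,
\]
that is, $\Gamma'\ge-2\lambda\Gamma$. The integrand is thus nonnegative. Finally, $\Gamma(w)\ge1/(1+2K(o,w))$, which gives \eqref{eq:gap}.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:additive}]
For constant rates, \eqref{eq:cond} holds, $s_e\ge x_0$ for every edge, and $K(o,w)\le K_\Delta$. By Propositions~\ref{prop:pooled} and~\ref{prop:family}, the internal weights in \eqref{eq:weights} are at least $\gamma/2$. For $\dF$, the cases $\lambda=0$ and $\mu=0$ follow from the continuity established in Section~\ref{sec:labels}: the matrices of path sums on a given unrooted binary tree form a linear space, on which the edge weights are linear functions. This proves Theorem~\ref{thm:additive}. Almost surely, the empirical averages are eventually within less than $\gamma/6$ of their limits, which proves Theorem~\ref{thm:main}.
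\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sample}]
Given the number of copies at $A\wedge B$, the events $\{N_A>0\}$ and $\{N_B>0\}$ are independent and equally likely. By Jensen's inequality, $\P[N_AN_B>0]\ge x_0^2$. So $|\mathcal K_{AB}|\ge kx_0^2/2$, except with probability at most $\exp(-kx_0^2/8)$.

Given $\mathcal K_{AB}$, the terms averaged in $\hat d_{\mathrm F}(A,B)$ are independent and identically distributed. Each is a conditional expectation of $\rho(a,b)$. By \eqref{eq:dom} and Jensen's inequality, its sub-exponential norm is at most a universal multiple of $M+\lambda\Delta$. Since $\gamma\le1\le M$, Bernstein's inequality yields
\[
\P\Big[|\hat d_{\mathrm F}(A,B)-\dF(A,B)|\ge\frac\gamma6\Big]
\le e^{-kx_0^2/8}+2\exp\left(-\frac{c\,kx_0^2\gamma^2}{(M+\lambda\Delta)^2}\right)
\]
for a universal $c>0$, where an undefined entry counts as a failure. A union bound over pairs of species finishes the proof.
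\end{proof}

\section{Proof of inconsistency outside the standard model}
\label{sec:counter}

On four species, all three tree-building procedures select the split $AB|CD$ only if it minimizes $d(A,B)+d(C,D)$ among the three splits. To prove Theorem~\ref{thm:counter}, it therefore suffices to find species trees displaying $AB|CD$ for which
\begin{equation}
\label{eq:wrong}
d(A,B)+d(C,D)-d(A,C)-d(B,D)>0 .
\end{equation}

\subsection{Family-wise case}

Take $\lambda=\mu=1$ and $T=((A,B),(C,D))$, with a stem of length $\ell$. The pendant edges to $B$ and $D$ have length $\tau$, and the other four edges are short. By continuity, we may give those four edges length zero. We let $\tau\to\infty$ and then $\ell\to\infty$.

Let $I$ be the number of copies at the root. Given $I\ge1$, it is geometric with mean $1+\ell$. Given $I=i$, the genealogy of these copies has the Yule--Harding law. Under that law, the root split is uniform, the two subtrees are again Yule--Harding, and the mean depth of a tip is $2\sum_{l=2}^i1/l$ (see~\cite{Ste16}). Every copy survives in $A$ and $C$. It survives in each of $B$ and $D$ independently, with probability $x=1/(1+\tau)$.

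Consider a pair of species of which $j\in\{0,1,2\}$ belong to $\{B,D\}$. Conditioning on their presence multiplies $\P[I=i]$, for $i\ge1$, by a weight proportional to $[(1-(1-x)^i)/x]^j$. This weight lies in $[1,i^j]$ and tends to $i^j$ as $\tau\to\infty$. Given $I=i$ and the presence of both species, the root ancestors of the two chosen leaves are independent and uniform. We evaluate \eqref{eq:rho} under this conditioning.
\begin{itemize}
\item \emph{Speciation vertices.} A leaf from $B$ or $D$ lies below two of them. A leaf from $A$ or $C$ lies below one, and below a second with a probability whose limit as $\tau\to\infty$ is either $0$ or $1/i$.

\item \emph{Long edges.} Let $\pi_i$ be the mean number of vertices above a chosen leaf within its long edge. By \eqref{eq:Phi} and (i), $\pi_1\le2\log(1+\tau)$. The conditional probability that more than one root copy survives this edge is at most $ix$. On that event the mean is at most $i\pi_1$, by summing the average depths of the surviving subtrees. Hence $|\pi_i-\pi_1|\le i^2x\pi_1$, and $x\pi_1\to0$.

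\item \emph{Shared vertices.} Two distinct uniform tips lie on the same side of the root with probability $2(i-2)/(3(i-1))$, which increases to $2/3$. Iterating, for distinct root ancestors, $\P[J\ge l]$ is at most $(2/3)^l$ and tends to this value as $i\to\infty$. Equal root ancestors have probability $1/i$ and contribute $O((1+\log i)/i)$ to the mean of $\psi(J)$. That mean does not depend on $\tau$, and it converges as $i\to\infty$ to a constant common to all pairs.
\end{itemize}
By dominated convergence, as $\tau\to\infty$ the distance of the pair minus $j(\pi_1+1)$ tends to
\[
\frac{\E\big[I^j\,(4\log I+c+\varepsilon_I)\mid I\ge1\big]}{\E[I^j\mid I\ge1]},
\]
where $c$ is common to all pairs, and $\varepsilon_i$ does not depend on $\ell$ and tends to $0$ as $i\to\infty$. The terms $j(\pi_1+1)$ and $c$ cancel in \eqref{eq:wrong}.

As $\ell\to\infty$, the law of $I/\ell$ weighted by $I^j$ converges to the Gamma law of shape $j+1$. By a Riemann sum, the mean of its logarithm converges to
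\[
\chi_j=\frac1{j!}\int_0^\infty l^je^{-l}\log l\,dl .
\]
Integration by parts gives $\chi_1-\chi_0=1$ and $\chi_2-\chi_1=1/2$. So the left-hand side of \eqref{eq:wrong} tends to $4(2\chi_1-\chi_0-\chi_2)=2$. This proves part (a). \qed

\subsection{Pooled case}

Take any ultrametric tree $T=(((A,B),C),D)$. On the edge above $A\wedge B$, allow only duplications, at a rate such that the number $I$ of copies at $A\wedge B$ has mean $2$. On each pendant edge, allow only losses, at a rate such that a copy survives with probability $x$. Set all other rates to zero. Then $I$ is geometric, with $\E[I]=2$, $\E[I^2]=6$ and $\E[I^3]=26$.

Given $I$, there are $2I+2$ potential leaves, each present independently with probability $x$. Fix two of them and condition on their presence. Their internode distance is $0$ if no other leaf is present, is $1$ if exactly one is, and never exceeds the number of other leaves. Its mean is therefore $2Ix+O(I^2x^2)$. If $j$ of the two species belong to $\{A,B\}$, there are $I^j$ potential pairs. So their pooled distance is
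\[
2x\,\frac{\E[I^{j+1}]}{\E[I^j]}+O(x^2).
\]
The left-hand side of \eqref{eq:wrong} equals $2x(\frac{13}3+2-3-3)+O(x^2)$, which is positive for small $x$. This proves part (b). \qed

\section{Concluding remarks}

Under the standard model of gene duplication and loss, average internode distances recover the species tree without orthology assignments, gene tree roots or knowledge of the rates. The pooled rule is consistent for arbitrary edge lengths, while the family-wise rule is not. This reverses the comparison between the two rules found in~\cite{ADR18} for the coalescent with externally chosen sample sizes.

Several questions remain. We have not optimized Theorem~\ref{thm:sample}, and we do not know the correct dependence on $\lambda\Delta$. Our arguments do not cover methods that take the minimum distance between copies, such as MiniNJ~\cite{Mor22}, or that first decompose each family, such as ASTRID-DISCO~\cite{Wil22}. Finally, the example of~\cite{RNW20} indicates that Theorem~\ref{thm:main} should not extend to models with both loss and coalescence. It would be useful to know how much incomplete lineage sorting the margin $\gamma$ can absorb.

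\end{document}
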